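\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Multilevel Multirate Infinitesimal Methods:\\ Stable Explicit Local Time Stepping of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
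\maketitle

\begin{abstract}
This paper constructs explicit local time-stepping methods of arbitrary order for wave, transport and diffusion equations discretized on locally refined meshes. To our knowledge, earlier explicit integrators for such systems with stability and error bounds uniform in the refinement have order at most two. As in multirate infinitesimal methods, a slow term reaches the faster scales only as a forcing built from its stored evaluations. We treat all mesh levels this way at once, in a pseudo-time, and call the result multilevel multirate infinitesimal (ML-MRI) methods. For every order $p$ we prove stability uniformly in time and an $O(H^p)$ error bound, where $H$ is the macro step. The constants do not depend on the stiffness or on the number of levels, and no commutativity or scale separation is assumed. For waves, an element of size $h_K$ is evaluated $O(1+H/h_K)$ times per macro step, as its own CFL condition suggests. For diffusion the count is $O(1+\sqrt H/h_K)$, as for a Chebyshev method. Neither count has a logarithmic factor. We also prove a lower bound for the hyperbolic count, and treat nonlinear dissipative components at the cost of one logarithm.
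\end{abstract}

\section{Introduction}

Time integrators that concentrate their effort where a problem is stiff have been studied for decades, and locally refined meshes are one of their main motivations. A standard explicit method must use everywhere the step size dictated by the smallest element, while a fully implicit method needs global solves. The alternatives fall into two groups. Locally implicit methods solve systems on the refined region only \cite{HS}. Explicit local time-stepping methods solve no systems, and instead evaluate small elements more often than large ones.

Methods in the second group exist at high order. They include leapfrog-based schemes on two or many levels \cite{DG09,DG15}, Adams--Bashforth and Runge--Kutta schemes \cite{GM,GMM}, and ADER schemes \cite{DKT}. Their stability on refined meshes has mostly been assessed numerically, and the question is delicate: even the original second order leapfrog scheme is unstable at certain step sizes \cite{GMS}. Scalar test equations do not settle it, because the coarse and fine operators do not commute; see \cite{RLSWS} for this difficulty in multirate methods generally.

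We consider the initial-value problem (IVP) in $\R^d$
\begin{equation}\label{eq:ivp}
 y'=Ly+f(t,y),\qquad L=\sum_{K=1}^M\big(S_K-G_K^TG_K\big),\qquad t\in[0,T],\quad y(0)=y_0 .
\end{equation}
A component $K$ is typically an element, a face or a whole mesh level. The matrix $S_K$ describes waves or transport, and $G_K\in\R^{m_K\times d}$ describes diffusion. With $|\cdot|$ the Euclidean norm, our assumptions are as follows.
\begin{itemize}
\item[(A1)] There are index sets $I_K\subset\{1,\dots,d\}$ such that $S_K$ vanishes outside $I_K\times I_K$ and the columns of $G_K$ vanish outside $I_K$. Each index lies in at most $\kappa\ge1$ of these sets.
\item[(A2)] $y^TS_Ky\le0$ for all $y$, and bounds $\sigma_K\ge\|S_K\|$ and $\beta_K\ge\|G_K\|$ are known.
\item[(A3)] The nonstiff term $f$ is continuous, and Lipschitz in $y$ with constant $\ell$.
\end{itemize}
The open problem is to find, for orders $p>2$, an explicit method with three properties:
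\begin{itemize}
\item[(i)] each component is evaluated only as often as its own stiffness requires, up to a constant factor;
\item[(ii)] the method is stable uniformly in time and in the refinement;
\item[(iii)] the error is $O(H^p)$, with a constant controlled by time derivatives of the solution and not by the stiffness.
\end{itemize}

The strongest results known to us have order at most two and distinguish a coarse region from a fine one. For waves they concern the stabilized leapfrog scheme and its relatives \cite{CH22,CH24,CI,GMS,HSch}. For diffusion they concern the first order multirate Runge--Kutta--Chebyshev method \cite{AGR} and a second order extension \cite{BV}. Both families filter the right-hand side by a Chebyshev-type polynomial in its fine part. High order with local time steps is also provably attainable by space-time methods on tent-shaped meshes \cite{DGSW,FR}. Those methods replace the spatial discretization and rely on a finite speed of propagation, so they do not integrate a given system \eqref{eq:ivp}.

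Theorem~\ref{thm:main} below gives (i)--(iii) for every order and any number of levels. Our construction resembles that of the IMEX-MRI-GARK methods of Chinomona and Reynolds \cite{CR}, which goes back to \cite{Sandu,WKG}. There, slow terms enter a modified fast IVP only through a forcing built from stored evaluations, and the analysis does not depend on how the fast IVP is advanced. We give every component its own forcing and its own step size. The resulting multirate \emph{cycle} halves the error in the stage equations of a Radau IIA method, at the cost allowed by (i). We then show that a number of cycles depending only on $p$ is enough in each step, even if the problem has no physical damping.

Several ingredients are borrowed. Pseudo-time iteration on an implicit step is dual time stepping \cite{Jameson}. Evaluating slow terms at averages of the fast motion occurs in \cite{AGR,CFJ,GSS}. The energy functional in Theorem~\ref{thm:cycle} is that of the forward-reflected-backward method \cite{MT}. Calling different operators at different rates is the theme of sliding methods in optimization \cite{LO,ZJ} and of the transducer schedules in \cite{BJY}. Incomplete iteration from an extrapolated guess was analyzed for parabolic problems in \cite{BS,DDE}. What is new is a cycle whose contraction factor and local cost are independent of the number of levels, and its combination with a fixed-tolerance stability theorem that covers skew-symmetric $L$.

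\section{Multilevel Multirate Infinitesimal Methods}\label{sec:methods}

For $y'=f^{\{F\}}(y)+f^{\{S\}}(y)$, a multirate infinitesimal method moves between slow stages by solving
\[
 v'(\theta)=\Delta c_i\,f^{\{F\}}(v)+\sum_j\gamma_{i,j}(\theta/H)\,f^{\{S\}}(Y_j),\qquad\theta\in[0,H],
\]
with polynomial weights $\gamma_{i,j}$ \cite{CR,Sandu}. We replace \emph{every} component by a forcing of this kind, so that only a diagonal problem remains, and we solve that problem exactly.

Let $\cX=\R^D$ carry an inner product with positive diagonal weights, and denote its norm also by $|\cdot|$. Let $P_0=I,P_1,\dots,P_M$ be coordinate projections, with each coordinate retained by at most $\kappa+1$ of them. Let $\Phi_K:\cX\to\cX$ satisfy
\begin{equation}\label{eq:phi}
\begin{gathered}
 \Phi_K(x)=P_K\Phi_K(P_Kx),\qquad \ip{\Phi_K(x)-\Phi_K(x')}{x-x'}\le0,\\
 |\Phi_K(x)-\Phi_K(x')|\le\lambda_K|x-x'| .
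\end{gathered}
\end{equation}
The map $x\mapsto x-\sum_K\Phi_K(x)$ is Lipschitz and strongly monotone. Hence there is exactly one solution of
\begin{equation}\label{eq:fixed}
 x_*=\sum_{K=0}^M\Phi_K(x_*).
\end{equation}

\begin{definition}[Multirate cycle]\label{def:cycle}
Let $n_K$ be the smallest of $1,2,4,\dots$ with $n_K\ge8(\kappa+1)\lambda_K$. Put $\tau_K=4/n_K$, and call $J_K^j=((j-1)\tau_K,j\tau_K)$, $1\le j\le n_K$, the windows of component $K$. One cycle maps $x^0$ to $x^1$ as follows:
\begin{subequations}\label{eq:cycle}
\begin{align}
 \text{Let: }&\ v(0)=x^0,\qquad z_K^0=P_Kx^0,\qquad \varphi_K^{-1}=\varphi_K^0=\Phi_K(x^0),\\
 \text{Solve: }&\ v'(\theta)=-v-2\sum_K\lambda_KP_Kv+\sum_Kg_K(\theta),\qquad\theta\in[0,4],\label{eq:fast}\\
 \text{where }&\ g_K(\theta)=2\varphi_K^{j-1}-\varphi_K^{j-2}+2\lambda_Kz_K^{j-1}\quad\text{for }\theta\in J_K^j,\\
 &\ z_K^j=\frac1{\tau_K}\int_{J_K^j}P_Kv\,d\theta,\qquad\varphi_K^j=\Phi_K(z_K^j),\\
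 \text{Let: }&\ x^1=\frac14\int_0^4v\,d\theta .
\end{align}
\end{subequations}
\end{definition}

The forcing on a window depends only on earlier windows, so the cycle is explicit. Each $\tau_K$ obeys a purely local condition, $\lambda_K\tau_K\le1/(2(\kappa+1))$. In particular,
\begin{equation}\label{eq:overlap}
 \sum_K\lambda_K\tau_K|P_Kx|^2\le\tfrac12|x|^2\qquad\text{for all }x\in\cX.
\end{equation}

\subsection{Contraction and Cost of a Cycle}

\begin{theorem}[Contraction]\label{thm:cycle}
Under \eqref{eq:phi}, one cycle satisfies $|x^1-x_*|\le\frac12|x^0-x_*|$.
\end{theorem}

\begin{proof}
Write $\tilde v=v-x_*$, $\tilde z_K^j=z_K^j-P_Kx_*$ and $\tilde\varphi_K^j=\varphi_K^j-\Phi_K(x_*)$. By \eqref{eq:fixed}, these quantities satisfy \eqref{eq:fast} in place of $v$, $z_K^j$ and $\varphi_K^j$. Take the inner product of that equation with $\tilde v$ and integrate. Jensen's inequality gives $\int_{J_K^j}|P_K\tilde v|^2\ge\tau_K|\tilde z_K^j|^2$, so
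\begin{equation}\label{eq:energy}
 \tfrac12|\tilde v(4)|^2+\int_0^4|\tilde v|^2d\theta\le\tfrac12|\tilde v(0)|^2+\sum_K\tau_K\sum_{j=1}^{n_K}\Delta_K^j,
\end{equation}
where
\[
 \Delta_K^j=\ip{2\tilde\varphi_K^{j-1}-\tilde\varphi_K^{j-2}}{\tilde z_K^j}-2\lambda_K\ip{\tilde z_K^j-\tilde z_K^{j-1}}{\tilde z_K^j}.
\]

Fix $K$ and omit it from the notation. Put $a_j=\tilde z^j-\tilde z^{j-1}$ and $u_j=\tilde\varphi^j-\tilde\varphi^{j-1}$ for $j\ge1$, and $a_0=u_0=0$. By \eqref{eq:phi}, $|u_j|\le\lambda|a_j|$ and $\ip{\tilde\varphi^j}{\tilde z^j}\le0$. Since $2\tilde\varphi^{j-1}-\tilde\varphi^{j-2}=\tilde\varphi^j-u_j+u_{j-1}$,
\begin{align*}
 \ip{2\tilde\varphi^{j-1}-\tilde\varphi^{j-2}}{\tilde z^j}
 &\le-\ip{u_j}{\tilde z^j}+\ip{u_{j-1}}{\tilde z^{j-1}}+\ip{u_{j-1}}{a_j}\\
 &\le-\ip{u_j}{\tilde z^j}+\ip{u_{j-1}}{\tilde z^{j-1}}+\tfrac\lambda2\big(|a_{j-1}|^2+|a_j|^2\big).
\end{align*}
Also $2\ip{a_j}{\tilde z^j}=|\tilde z^j|^2-|\tilde z^{j-1}|^2+|a_j|^2$. Therefore $\Delta^j\le\cE^{j-1}-\cE^j$, where
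\[
 \cE^j=\lambda|\tilde z^j|^2+\ip{u_j}{\tilde z^j}+\tfrac\lambda2|a_j|^2\ge\tfrac\lambda2|\tilde z^j|^2\ge0 .
\]

The inner sum in \eqref{eq:energy} is thus at most $\cE_K^0=\lambda_K|P_K\tilde v(0)|^2$. With \eqref{eq:overlap} we get $\int_0^4|\tilde v|^2\le|\tilde v(0)|^2$. A last use of Jensen's inequality gives $|x^1-x_*|^2\le\frac14\int_0^4|\tilde v|^2\le\frac14|x^0-x_*|^2$.
\end{proof}

The estimate for a window uses nothing about how $v$ behaves inside it. This is why no constant accumulates from one level to the next.

\begin{lemma}[Cost]\label{lem:cost}
A cycle evaluates $\Phi_K$ at most $n_K\le1+16(\kappa+1)\lambda_K$ times. All other work amounts to $O(\sum_Kn_K\operatorname{rank}P_K)$ scalar operations, counting a scalar exponential as one operation.
\end{lemma}

\begin{proof}
Only $\varphi_K^0,\dots,\varphi_K^{n_K-1}$ are needed. Coordinate $i$ of \eqref{eq:fast} reads $v_i'=-\mu_iv_i+\gamma_i(\theta)$, where $\mu_i\ge1$ is constant. The forcing $\gamma_i$ changes only when a window of a component containing $i$ ends.

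For each $i$ store the time of its last update, together with $v_i$, $\int_0^\theta v_i$ and $\gamma_i$ at that time. When a window of $K$ ends, advance only the coordinates of $K$, using the closed-form solution. Then obtain $z_K^j$ as a difference of running integrals, evaluate $\Phi_K$, and replace the old $g_K$ by the new one in the $\gamma_i$. Apart from $\Phi_K$, this takes $O(\operatorname{rank}P_K)$ operations.

Since $v$ is continuous, windows that end simultaneously may be processed in any order. Since the $n_K$ are powers of two, these windows are found by scanning the nonempty groups of equal $n_K$, from the largest $n_K$ downward, until a group does not end. This costs $O(1)$ per window.
\end{proof}

\subsection{Stage Equations and the Full Method}

Fix $p\ge1$, and let $(A,b,c)$ be the $p$-stage Radau IIA method. We use the following standard facts \cite[Section IV.5]{HW}.
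\begin{itemize}
\item The nodes satisfy $0<c_1<\dots<c_p=1$, the weights $b_i$ are positive, and the quadrature rule is exact up to degree $2p-2$.
\item The last row of $A$ is $b^T$. If $\pi$ is a polynomial of degree at most $p$ with $\pi(0)=0$, then $A^{-1}$ maps $(\pi(c_i))_i$ to $(\pi'(c_i))_i$.
\item The stability function $R$ is the Pad\'e approximant of $e^z$ with numerator degree $p-1$ and denominator degree $p$. It satisfies $|R(z)|\le1$ for $\operatorname{Re}z\le0$.
\end{itemize}
We give stage vectors the inner product $\ip{Y}{Y'}=\sum_i(b_i/c_i)\,Y_i^TY_i'$. It has the known coercivity property \cite[Section IV.14]{HW}
\begin{equation}\label{eq:coercive}
 \ip{A^{-1}Y}{Y}\ge\tfrac12|Y|^2 .
\end{equation}
To see this for scalar stages, write $Y_i=\pi(c_i)$ with $\pi$ as above. The left side equals $\int_0^1\pi\pi'/t\,dt=\frac12\pi(1)^2+\frac12\int_0^1\pi^2/t^2\,dt$. The last integral equals $\sum_ib_iY_i^2/c_i^2\ge|Y|^2$.

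Let $H=T/N$ and $t_n=nH$. Let $S=\sum_KS_K$, and let $G\in\R^{m\times d}$, $m=\sum_Km_K$, be obtained by stacking the $G_K$. Thus $L=S-G^TG$. The matrix $A$ acts on the stage index, and $S$, $G$, $L$ act on each stage separately. Write $\one y=(y,\dots,y)$ and $F^n(Y)=(f(t_n+c_iH,Y_i))_i$. With auxiliary fluxes $Q=(Q_K)_K$, the Radau IIA stage equations are
\begin{equation}\label{eq:stage}
 A^{-1}(Y-\one y_n)=HSY-\sqrt H\,G^TQ+HF^n(Y),\qquad Q=\sqrt H\,GY .
\end{equation}
The unknown $X=(Y,Q)$ lies in $\cX=(\R^d)^p\times(\R^m)^p$, with $|X|^2=|Y|^2+|Q|^2$. Without diffusion, $Q$ is absent. The system \eqref{eq:stage} is exactly \eqref{eq:fixed} for
\begin{equation}\label{eq:maps}
\begin{aligned}
 \Phi_0(X)&=\big(Y-4A^{-1}(Y-\one y_n)+4HF^n(Y),\ -3Q\big),\\
 \Phi_K(X)&=4\big(HS_KY-\sqrt H\,G_K^TQ_K,\ \sqrt H\,G_KY\big),\qquad K\ge1.
\end{aligned}
\end{equation}
The second entry of $\Phi_K$ is placed in the block $Q_K$, and $P_K$ retains that block and the indices $I_K$ of all stages of $Y$.

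Assume $H\ell\le\frac14$. Then $\Phi_0$ is dissipative by \eqref{eq:coercive}. For $K\ge1$, the terms with $G_K$ are skew-symmetric, so $\Phi_K$ is dissipative by (A2). Hence \eqref{eq:phi} holds with
\begin{equation}\label{eq:lambda}
 \lambda_0=3+4\|A^{-1}\|,\qquad\lambda_K=4\big(H\sigma_K+\sqrt H\,\beta_K\big).
\end{equation}
We denote the solution of \eqref{eq:stage} by $X_*^n=(Y_*^n,Q_*^n)$. It is never computed.

\begin{definition}[ML-MRI method of order $p$]\label{def:method}
Let $q=2p+1$, $\varepsilon\in(0,\frac12]$ and $\nu=\lceil\log_2(1/\varepsilon)\rceil$. For $n=0,\dots,N-1$, compute $X^n=(Y^n,Q^n)$ by cycles for \eqref{eq:maps}, as follows.
\begin{itemize}
\item If $n<q$, start from $\hat X^n=(\one y_n,0)$ and perform $\nu+\lceil p\log_2N\rceil$ cycles.
\item If $n\ge q$, start from $\hat X^n=\sum_{j=1}^q(-1)^{j+1}\binom qjX^{n-j}$ and perform $\nu$ cycles.
\end{itemize}
Then set $y_{n+1}=Y_p^n$.
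\end{definition}

The sequence of operations is fixed in advance, and no system is solved. From here on, $C$ denotes constants that depend only on $p$.

\begin{theorem}[Stability, order and cost]\label{thm:main}
For every $p\ge1$ there is an $\varepsilon_p>0$, depending only on $p$, such that the following hold under {\rm(A1)--(A3)} whenever $\varepsilon\le\varepsilon_p$ and $H\ell\le\frac14$.
\begin{itemize}
\item[\rm(a)] If $f\equiv0$, then $|y_n|\le(1+C\varepsilon)|y_0|$ for $0\le n\le N$.
\item[\rm(b)] Let $w\in C^{p+1}([0,T];\R^d)$ be arbitrary. Put $\rho=w'-Lw-f(t,w)$ and $f_0=\max_t|f(t,0)|$. Then
\begin{multline*}
 \max_n|y_n-w(t_n)|\le Ce^{C\ell T}\Big(|y_0-w(0)|+T\max_t|\rho|+N^{-p}\big(|y_0|+Hf_0\big)\\
 +H^p\int_0^T\big(|w^{(p+1)}|+\sqrt H\,|Gw^{(p+1)}|\big)\,dt\Big).
\end{multline*}
\item[\rm(c)] The whole run uses at most
\[
 C\kappa\nu\big(N+T\sigma_K+\sqrt{NT}\,\beta_K\big)
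\]
products with each of $S_K$, $G_K$ and $G_K^T$, and at most $C\kappa\nu N$ evaluations of $f$. The remaining work is at most $C(|I_K|+m_K)$ operations per product and $C(d+m)$ operations per evaluation of $f$.
\end{itemize}
\end{theorem}

For $\varepsilon=\varepsilon_p$, the number $\nu$ depends only on $p$. Taking $w=y$ in (b) gives order $p$, since then $\rho=0$ and $N^{-p}=(H/T)^p$. No constant depends on $d$, $M$, $\sigma_K$ or $\beta_K$. The proof occupies Sections~\ref{sec:stability} and~\ref{sec:proof}.

\section{Linear Stability}\label{sec:stability}

A fixed relative error in each step could cause exponential growth in the number of steps. We show that it does not, because the error made by the cycles is proportional to a high difference of the numerical solution, and such differences are summable in time.

For $V\in(\R^d)^p$, let $\cT V=(Y,Q)$ be the solution of
\[
 A^{-1}Y-HLY=V,\qquad Q=\sqrt H\,GY.
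\]
Testing with $Y$ and using \eqref{eq:coercive} gives $\frac12|Y|^2+|Q|^2\le|V||Y|$. So $\cT$ is well defined and $\|\cT\|\le2$. Put $\cJ y=\cT(A^{-1}\one y)$ and $\Pi X=Y_p$. Then $\|\cJ\|\le C$ and $\|\Pi\|\le C$. Because the last row of $A$ is $b^T$, we have
\begin{equation}\label{eq:exactstage}
 \Pi\cJ=R(HL)=:\mathsf R,\qquad X_*^n=\cJ y_n+H\cT F^n(Y_*^n).
\end{equation}

\begin{lemma}[Decay of differences]\label{lem:decay}
We have $\|\mathsf R\|\le1$, and $\|\mathsf R^n(\mathsf R-I)^q\|\le Cn^{-q/(2p)}$ for $n\ge1$.
\end{lemma}

\begin{proof}
We use von Neumann's theorem \cite[Section IV.11]{HW}. It states that if $y^TZy\le0$ for all $y$, and $r$ is a rational function bounded on $\operatorname{Re}z\le0$, then $\|r(Z)\|\le\sup_{\operatorname{Re}z\le0}|r(z)|$. It applies to $Z=HL$ and gives the first claim. By the maximum principle, the second claim only requires a bound on the imaginary axis.

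Write $R=r_1/r_2$ with $\deg r_1=p-1$ and $\deg r_2=p$. The real polynomial $|r_2(i\xi)|^2-|r_1(i\xi)|^2$ has degree $2p$ and a positive leading coefficient. It is $O(\xi^{2p})$ at the origin, since $R(z)=e^z+O(z^{2p})$. Hence it is a positive multiple of $\xi^{2p}$. With $x=|\xi|/(1+|\xi|)$, we obtain $1-|R(i\xi)|^2\ge2\alpha x^{2p}$ for some $\alpha>0$ depending only on $p$. Also $|R(i\xi)-1|\le Cx$, because $R(0)=1$ and $R$ is bounded on the axis. Therefore
\[
 |R(i\xi)|^n|R(i\xi)-1|^q\le Cx^qe^{-\alpha nx^{2p}}\le Cn^{-q/(2p)}.\qedhere
\]
\end{proof}

Let $\nabla$ denote the backward difference in the step index $n$.

\begin{theorem}[Stability under a fixed relative tolerance]\label{thm:stab}
There is an $\varepsilon_p\in(0,\frac12]$ depending only on $p$ with the following property. Let $\varepsilon\le\varepsilon_p$, and suppose that for $0\le n<k$
\begin{equation}\label{eq:rec}
 E^n=\cJ e_n+r^n+\eta^n,\qquad e_{n+1}=\Pi E^n.
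\end{equation}
Suppose also that there are numbers $s_n\ge0$ with
\begin{equation}\label{eq:eta}
 |\eta^n|\le2\varepsilon\big(|\nabla^qE^n|+s_n\big)\qquad\text{for }q\le n<k.
\end{equation}
Then
\[
 |e_k|\le(1+C\varepsilon)|e_0|+C\Big(\sum_{n<k}|r^n|+\sum_{n<\min(q,k)}|\eta^n|+\sum_{q\le n<k}s_n\Big).
\]
\end{theorem}

\begin{proof}
Let $\cM=\cJ\Pi$, and set $E^n=0$ for $n<0$. Put $d^0=\cJ e_0+r^0+\eta^0$, and $d^n=r^n+\eta^n$ for $n\ge1$. Then $E^n=\cM E^{n-1}+d^n$, so
\[
 \nabla^qE^n=\sum_{j=0}^n\cK_{n-j}d^j,\qquad\cK_n=\sum_{i=0}^{\min(q,n)}(-1)^i\binom qi\cM^{n-i}.
\]
By \eqref{eq:exactstage}, $\cM^j=\cJ\mathsf R^{j-1}\Pi$ for $j\ge1$. Hence $\|\cK_n\|\le C$ for all $n$, and
\[
 \cK_n=\cJ\,\mathsf R^{n-q-1}(\mathsf R-I)^q\,\Pi\qquad\text{for }n\ge q+1 .
\]
Since $q>2p$, Lemma~\ref{lem:decay} gives $\sum_{n\ge0}\|\cK_n\|\le\Theta$, with $\Theta\ge1$ depending only on $p$. We set $\varepsilon_p=1/(4\Theta)$.

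Let $\Sigma=\sum_{n<k}|\eta^n|$ and $\Sigma_0=\sum_{n<\min(q,k)}|\eta^n|$. Summing \eqref{eq:eta} gives
\[
 \Sigma\le\Sigma_0+2\varepsilon\Theta\Big(|\cJ e_0|+\sum_{n<k}|r^n|+\Sigma\Big)+2\varepsilon\sum_{q\le n<k}s_n .
\]
As $2\varepsilon\Theta\le\frac12$, the term $\Sigma$ on the right can be absorbed:
\[
 \Sigma\le2\Sigma_0+C\varepsilon\Big(|e_0|+\sum_{n<k}|r^n|+\sum_{q\le n<k}s_n\Big).
\]
Finally, $e_{n+1}=\mathsf Re_n+\Pi(r^n+\eta^n)$ and $\|\mathsf R\|\le1$. Thus $|e_k|\le|e_0|+C(\sum_{n<k}|r^n|+\Sigma)$, and the claim follows.
\end{proof}

\section{Order and Cost}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $W^n=(w(t_n+c_iH))_i$, $\bW^n=(W^n,\sqrt H\,GW^n)$ and $\rho^n=(\rho(t_n+c_iH))_i$. Define
\[
 e_n=y_n-w(t_n),\qquad E^n=X^n-\bW^n,\qquad\eta^n=X^n-X_*^n .
\]
Since $c_p=1$, we have $e_{n+1}=\Pi E^n$. We verify the remaining hypotheses of Theorem~\ref{thm:stab}.

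\emph{Consistency.} The matrix $A^{-1}$ differentiates polynomials of degree $p$ exactly. Taylor's theorem therefore gives
\begin{equation}\label{eq:defect}
 A^{-1}\big(W^n-\one w(t_n)\big)=H\big(LW^n+F^n(W^n)+\rho^n\big)+\delta^n,
\end{equation}
with $|\delta^n|\le CH^p\int_{t_n}^{t_{n+1}}|w^{(p+1)}|\,dt$. Writing $D_n=H|\rho^n|+|\delta^n|$, we have
\begin{equation}\label{eq:D}
 \sum_{n<N}D_n\le C\Big(T\max_t|\rho|+H^p\int_0^T|w^{(p+1)}|\,dt\Big).
\end{equation}
By \eqref{eq:exactstage} and \eqref{eq:defect}, $X_*^n-\bW^n=\cJ e_n+r^n$, where
\[
 r^n=\cT\big(H(F^n(Y_*^n)-F^n(W^n))-H\rho^n-\delta^n\big).
\]
So \eqref{eq:rec} holds. Moreover $|r^n|\le2H\ell(|\cJ e_n|+|r^n|)+2D_n$. Since $H\ell\le\frac14$,
\begin{equation}\label{eq:r}
 |r^n|\le CH\ell|e_n|+4D_n .
\end{equation}

\emph{Steps with $n\ge q$.} Here $\hat X^n=X^n-\nabla^qX^n$. Theorem~\ref{thm:cycle} gives
\[
 |\eta^n|\le\varepsilon|\hat X^n-X_*^n|\le\varepsilon\big(|\nabla^qX^n|+|\eta^n|\big).
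\]
As $\varepsilon\le\frac12$, this implies \eqref{eq:eta} with $s_n=|\nabla^q\bW^n|$. A backward difference of order $p+1$ and spacing $H$ of a function $u$ at time $t$ is bounded by $H^p\int_{t-(p+1)H}^t|u^{(p+1)}|$. Since $q\ge p+1$, it follows that
\begin{equation}\label{eq:s}
 \sum_{q\le n<N}s_n\le CH^p\int_0^T\big(|w^{(p+1)}|+\sqrt H\,|Gw^{(p+1)}|\big)\,dt .
\end{equation}

\emph{Steps with $n<q$.} From \eqref{eq:exactstage}, $|X_*^n|\le C(|y_n|+Hf_0)+\frac12|X_*^n|$. Hence $|X_*^n|+|\hat X^n|\le C(|y_n|+Hf_0)$. Theorem~\ref{thm:cycle} gives $|\eta^n|\le C\varepsilon N^{-p}(|y_n|+Hf_0)$, and so $|y_{n+1}|\le C(|y_n|+Hf_0)$. There are at most $q$ such steps, so
\begin{equation}\label{eq:start}
 \sum_{n<\min(q,N)}|\eta^n|\le C\varepsilon N^{-p}\big(|y_0|+Hf_0\big).
\end{equation}

\emph{Parts {\rm(a)} and {\rm(b)}.} If $f\equiv0$, take $w=0$. Then $r^n=0$ and $s_n=0$, and Theorem~\ref{thm:stab} with \eqref{eq:start} gives (a). In general, insert \eqref{eq:D}--\eqref{eq:start} into Theorem~\ref{thm:stab}. If $B$ denotes the bracket on the right side of (b), we obtain
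\[
 |e_k|\le CB+CH\ell\sum_{n<k}|e_n|,\qquad0\le k\le N.
\]
The discrete Gronwall lemma gives (b).

\emph{Part {\rm(c)}.} The number of cycles is at most $N\nu+q\lceil p\log_2N\rceil\le C\nu N$. By Lemma~\ref{lem:cost} and \eqref{eq:lambda}, each cycle evaluates $\Phi_0$ at most $C\kappa$ times, and $\Phi_K$ at most $1+128\kappa(H\sigma_K+\sqrt H\beta_K)$ times. One evaluation of $\Phi_0$ needs $p$ evaluations of $f$ and $C(d+m)$ operations. One evaluation of $\Phi_K$ needs $p$ products with each of $S_K$, $G_K$ and $G_K^T$. Forming $\hat X^n$ costs $C(d+m)$ operations per step. Since $NH=T$ and $N\sqrt H=\sqrt{NT}$, part (c) follows. \qed

\begin{remark}
Parts (a) and (b) use only the factor by which $|\hat X^n-X_*^n|$ is reduced. Any other solver that achieves this factor may replace the cycles, even a nonlinear one. For example, suppose that $z^TL=0$ and $z^Tf\equiv0$. Every stage of $Y_*^n$ then lies in the hyperplane $z^Ty=z^Ty_n$. Projecting the computed stages orthogonally onto that hyperplane cannot increase $|X^n-X_*^n|$. So a linear invariant, such as total mass, can be preserved exactly.
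\end{remark}

\subsection{A Lower Bound}

The term $T\sigma_K$ in Theorem~\ref{thm:main}(c) cannot be improved under our assumptions, even for solutions that are smooth in time. The proof is the classical domain of dependence argument.

\begin{proposition}[Necessity of the local CFL count]
For each $p$ there are $\alpha,C>0$ such that, whenever $T\sigma\ge C$, there is a problem $y'=Sy$ with the following properties. The matrix $S$ is dissipative with $\|S\|\le\sigma$, and the solution satisfies $|y_0|\le1$ and $T^{p+1}|y^{(p+1)}(t)|\le C$. Every vector obtained from $y_0$ by linear combinations, diagonal scalings and at most $\alpha T\sigma$ products with $S$ is at distance at least $\alpha$ from $y(T)$.
\end{proposition}

\begin{proof}
Put $a=T\sigma/2$, $k=\lfloor a/4\rfloor$ and $d=13k$. Let $U$ be the shift, $(Uy)_i=y_{i-1}$ for $i>1$ and $(Uy)_1=0$, and let $S=\frac\sigma2(U-I)$. Fix a smooth nonzero $\psi:\R\to[0,1]$ supported in $[0,1]$, and set $(y_0)_i=k^{-1/2}\psi(i/k)$. Then
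\[
 |y^{(p+1)}(t)|\le|S^{p+1}y_0|\le C(\sigma/k)^{p+1}\le CT^{-p-1}.
\]

We have $y(T)=\sum_je^{-a}\frac{a^j}{j!}U^jy_0$. For $a\ge8$, Chebyshev's inequality shows that the weights with $a/2<j<3a/2$ sum to at least $\frac12$. These $j$ satisfy $2k<j<12k$. For large $k$, the nonnegative entries of $y_0$ sum to at least $\frac12\sqrt k\int\psi$. Hence the entries of $y(T)$ with index above $2k$ sum to at least $\frac14\sqrt k\int\psi$. By the Cauchy--Schwarz inequality, their Euclidean norm is at least $\int\psi/(4\sqrt{13})$. A vector computed with at most $k$ products vanishes at all these indices.
\end{proof}

\subsection{Nonlinear Components}

Theorem~\ref{thm:cycle} does not require linearity, whereas Lemma~\ref{lem:decay} does. This leads to the following weaker statement for nonlinear or time-dependent stiff terms.

\begin{corollary}[Nonlinear dissipative components]\label{cor:nonlinear}
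Let $f\equiv0$. Replace each $S_Ky$ by a continuous map $S_K(t,y)$ that reads and writes only the indices in $I_K$, is $\sigma_K$-Lipschitz in $y$, and satisfies $(S_K(t,y)-S_K(t,y'))^T(y-y')\le0$. In every step start from $\hat X^n=(\one y_n,0)$ and perform $\nu=\lceil(p+1)\log_2N\rceil$ cycles. Then the counts in Theorem~\ref{thm:main}{\rm(c)} hold with this $\nu$. For every $w\in C^{p+1}([0,T];\R^d)$, with defect $\rho$ in the nonlinear equation,
\[
 \max_n|y_n-w(t_n)|\le C\Big(|y_0-w(0)|+T\max_t|\rho|+H^p\int_0^T|w^{(p+1)}|\,dt+N^{-p}B_w\Big),
\]
where $B_w=\max_t(|w|+\sqrt H\,|Gw|)$.
\end{corollary}

\begin{proof}
The maps \eqref{eq:maps}, with $S_K$ evaluated at the stage times, still satisfy \eqref{eq:phi}. Let $X_\circ^n$ solve the stage equations with $w(t_n)$ in place of $y_n$. Subtract the analogue of \eqref{eq:defect} from the stage equations, and test with the difference of the $Y$ components. By \eqref{eq:coercive} and dissipativity,
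\[
 |X_\circ^n-\bW^n|\le2D_n,\qquad|X_*^n-\bW^n|\le C|e_n|+2D_n .
\]
Radau IIA methods are B-stable, meaning that one exact step is nonexpansive for every dissipative right-hand side \cite[Section IV.12]{HW}. Thus $|\Pi X_*^n-\Pi X_\circ^n|\le|e_n|$. Theorem~\ref{thm:cycle} gives $|\eta^n|\le CN^{-p-1}(|e_n|+D_n+B_w)$. Therefore
\[
 |e_{n+1}|\le(1+CN^{-p-1})|e_n|+CD_n+CN^{-p-1}B_w .
\]
Iterating and using \eqref{eq:D} proves the error bound. The counts follow from Lemma~\ref{lem:cost} as before.
\end{proof}

\section{Example Discretizations}

We take conforming shape-regular meshes with element sizes $h_K$, a fixed polynomial degree, and coordinates in which the mass matrix is the identity. The ratio of the largest to the smallest element size is unrestricted. The bounds on the local norms below are the usual inverse and trace inequalities.

\subsection{Wave and Transport Equations}

Mass-lumped finite elements for the acoustic wave equation give $u''=-\sum_KB_K^TB_Ku$, where $B_K^TB_K$ is the scaled element stiffness matrix and $\|B_K\|=O(1/h_K)$. In the variables $y=(u',(B_Ku)_K)$, this is \eqref{eq:ivp} with the skew-symmetric components
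\[
 S_K=\begin{pmatrix}0&-B_K^T\\ B_K&0\end{pmatrix}.
\]
Here $|y|$ is the energy norm, and $\kappa$ is the largest number of elements that share a node.

Next consider a discontinuous Galerkin discretization of a symmetric hyperbolic system, such as Maxwell's equations, with constant coefficients and periodic boundary conditions. With central or upwind fluxes, $L$ is a skew-symmetric matrix plus a sum of negative semidefinite face terms. We take one component per element, containing the diagonal block of the skew-symmetric part. We take one more per face, containing the two coupling blocks and the face term. Each has norm $O(1/h_K)$, and $\kappa$ is one more than the number of faces of an element.

In both cases, when $H$ is comparable to the largest element size, the total work is
\[
 O\Big(\sum_KT/h_K\Big)
\]
at every order $p$. For instance, refine a planar mesh of size $h$ geometrically toward a corner, with $J$ levels of $O(1)$ elements each. The work is then $O(Th^{-1}(h^{-2}+2^J))$, compared with order $Th^{-1}2^J(h^{-2}+J)$ for a global explicit step.

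Fully discrete error bounds follow by taking $w$ in Theorem~\ref{thm:main}(b) to be a projection of the solution of the differential equation. Then $\rho$ is the spatial truncation error. For the $L^2$ projection in the discontinuous Galerkin case, $|w^{(p+1)}|$ is at most the $L^2$ norm of the corresponding time derivative of that solution, on every mesh.

\subsection{Diffusion Equations}

For the heat equation take $G_K=B_K$ and $S_K=0$. Element $K$ is then evaluated $O(1+\sqrt H/h_K)$ times per macro step. A Runge--Kutta--Chebyshev method would need this order of stages if all elements had size $h_K$. The term $|Gw^{(p+1)}|$ in the error bound is a discrete $H^1$ seminorm. Dissipative advection terms may be added through the $S_K$, and nonstiff reactions through $f$.

The theorem is not limited to meshes. For any splitting $L=-G_1^TG_1-G_2^TG_2$ we may take $\kappa=2$. The slow part is then applied $O(1+\sqrt H\,\|G_1\|)$ times per step, regardless of $\|G_2\|$. This is the cost separation sought in \cite{AGR}, now at every order and for noncommuting matrices.

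\section{Conclusions}

We have shown that explicit local time stepping can have arbitrary order, stability uniform in time, and error constants independent of the refinement, while each component is evaluated at a rate set by its own stiffness. The construction rests on two results. Replacing every component by a forcing on its own windows gives a contraction whose rate does not depend on the number of levels. A fixed number of these contractions per step then suffices, because the weak damping of Radau IIA makes high differences of the solution summable.

The result is a theorem on stability and complexity, and we report no computations. The constants have not been optimized and are likely to be large, so we do not claim that the methods as stated outperform existing schemes on practical meshes. The small steps are taken in pseudo-time, $2p+1$ earlier stage blocks are stored, and energy is not conserved exactly.

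Several questions remain. The most practical is to reduce the constants by choosing the base method and the cycle together. It is also open whether the logarithm in Corollary~\ref{cor:nonlinear} can be removed, whether variable macro steps can be allowed, and whether an exactly energy-conserving explicit method of order above two can satisfy (i)--(iii).

\end{document}
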